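# Quasipositivity in Garside groups is undecidable in algebraic length two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Garside group of finite type in which no algorithm decides whether a given element is a product of two conjugates of atoms. Its Garside structure is homogeneous and square free. Hence the quasipositivity problem, unlike the word and conjugacy problems, has no solution valid in all Garside groups. We also construct a compact nonpositively curved square complex in whose fundamental group commutators cannot be recognized. Thus quadratic equations are undecidable in a group which is CAT(0), biautomatic and C(4)–T(4). Both results rest on a linear tiling over $\mathbb F_3$ which acts as a delay line when its width is a power of three.

## Introduction

Let $\mathrm{Br}_n$ denote the braid group on $n$ strings. A braid is *quasipositive* if it can be written as a product of conjugates of the Artin generators. These braids describe plane algebraic curves [23], and the *quasipositivity problem* (QPP) asks for an algorithm recognizing them. Orevkov solved it for $n=3$ in [17], for algebraic length two in [18], and for 4-braids of algebraic length three in [19]. Kegel and Ren [14] list the general case as open and reduce to it the corresponding problem for links.

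All three solutions use Garside theory, and the one in [18] is stated for a class of Garside groups. It is therefore natural to ask whether QPP can be solved in every Garside group. We show that it cannot, and that the failure occurs in the first case not covered by the conjugacy problem.

We use the terminology of [18]; the definitions are recalled in §1. Let $(G,\mathcal P,\Delta)$ be a homogeneous Garside structure. The *algebraic length* is the homomorphism $e:G\to\mathbb Z$ equal to $1$ on the atoms. An element $X\in G$ is *quasipositive* if it is a product of conjugates of atoms. The number of factors is then $e(X)$. We write $x^G$ for the conjugacy class of $x$.

**Theorem 1.** *There exists a homogeneous square free Garside structure of finite type $(G,\mathcal P,\Delta)$, with $e(\Delta)=5$, which has the following properties.*

(a). *There are atoms $t_1,t_2$ such that no algorithm decides whether a given element of $G$ belongs to $t_1^Gt_2^G$.*

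(b). *For each $k\ge2$, no algorithm decides whether a given element of algebraic length $k$ is quasipositive.*

**Theorem 2.** *There exist a compact nonpositively curved square complex $Z$ and an element $t\in\pi_1(Z)$ such that neither of the following questions about a given $X\in\pi_1(Z)$ is decidable.*

(a). *Is $X$ a commutator?*

(b). *Is $X$ the product of a conjugate of $t$ and a conjugate of $t^{-1}$?*

*Moreover, $\pi_1(Z)$ has a finite C(4)–T(4) presentation.*

**Corollary 3.** *Let $k\in\mathbb Z$. Then QPP for elements of algebraic length $k$ is decidable in every homogeneous Garside group of finite type if and only if $k\le1$.*

**Remarks.** (1). By [18; Theorem 1], membership in $x^Gy^G$ is decidable for atoms $x,y$ when the structure is homogeneous, of finite type and *symmetric*. Theorem 1(a) shows that symmetry cannot be omitted. It also gives a negative solution of the *class product problem* of [18] for Garside groups, already for two fixed classes.

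(2). We do not decide QPP for braid groups, or for symmetric structures in algebraic length greater than two. What Theorem 1 says about these cases is that a solution must use more than the Garside axioms, homogeneity and square freeness. A different limitation of Garside methods was found by Guynee [12]: the monoid of quasipositive braids has no proper Garside family.

(3). The questions in Theorem 2 are quadratic equations in two unknowns. Quadratic equations are decidable in hyperbolic groups [11, 16], hence under the conditions C(5)–T(4) and C(4)–T(5). They are also decidable in right-angled Artin groups [7]. The group $\pi_1(Z)$ is CAT(0), and it is biautomatic by [10], so its conjugacy problem is decidable. Undecidability of the commutator problem was known for certain nilpotent groups [22]. We know of no earlier CAT(0) or automatic group with undecidable quadratic equations.

(4). Several ingredients come from earlier work.

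- Our basic tile is a bireversible lamplighter automaton of the kind studied in [2, 24].
- The use of the Frobenius map to obtain undecidability is classical; see, e.g., [20].
- The treatment of backward steps in Proposition 3.3 is Post's argument [21].
- The lattice in Lemma 4.1 is a Zappa–Szép product, as in [9].
- Lemma 4.4 is the construction of Haettel and Huang [13]. We include its proof because we need the list of simple elements.

The closest undecidability result on tilings is Lukkarila's theorem [15] on 4-way deterministic tile sets, where the tile set is the input. We do not use it.

In §2 we encode the halting problem by identities between polynomials over $\mathbb F_3$. In §3 we turn these identities into a product of two conjugacy classes and prove Theorem 2. The Garside structure is constructed in §4.

## §1. Facts on Garside structures and square complexes needed in the proofs

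**Definition 1.1.** (See [8, 18].) Let $\mathcal P$ be a submonoid of a group $G$ with $\mathcal P\cap\mathcal P^{-1}=\{1\}$, and let $\Delta\in\mathcal P$. Write $u\preccurlyeq v$ for $u^{-1}v\in\mathcal P$, and call $u$ *simple* if $1\preccurlyeq u\preccurlyeq\Delta$. The triple $(G,\mathcal P,\Delta)$ is a *Garside structure of finite type* if:

- $\preccurlyeq$ is a lattice order;
- the simple elements form a finite generating set of $G$;
- $\Delta^{-1}\mathcal P\Delta=\mathcal P$;
- for each element of $\mathcal P$, its factorizations into nontrivial elements of $\mathcal P$ have bounded length.

The *atoms* are the indecomposable nontrivial elements of $\mathcal P$. The structure is *homogeneous* if some homomorphism $G\to\mathbb Z$ sends all atoms to $1$. It is *square free* if no simple element lies in $\mathcal Px^2\mathcal P$ with $x$ an atom. It is *symmetric* if each simple element has the same left and right divisors in $\mathcal P$.

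We need the following special case of the interval construction.

**Lemma 1.2.** (See [1; Theorem 0.5.2], [6; Chapter VI].) *Let $W$ be a group generated by a finite set $\mathcal A$, and let $e:W\to\mathbb Z$ be a homomorphism with $e(\mathcal A)=\{1\}$. Let $W^+$ be the monoid generated by $\mathcal A$, and let $\Delta\in W^+$ be central in $W$. Suppose that*
$$\mathcal S=\{u\in W^+\mid u^{-1}\Delta\in W^+\}$$
*contains $\mathcal A$ and is a lattice for the order $u^{-1}v\in W^+$.*

*Let $G$ be the group with generators $\mathcal S$ and with relations $u\cdot v=w$, for all $u,v,w\in\mathcal S$ such that $uv=w$ in $W$. Let $\mathcal P\subset G$ be the submonoid generated by $\mathcal S$. Then $(G,\mathcal P,\Delta)$ is a Garside structure of finite type, with set of simple elements $\mathcal S$ and set of atoms $\mathcal A$.* ∎

**Definition 1.3.** Let $A$ and $B$ be finite sets. A *tile* is a relation $b\,a'=a\,b'$ with $a,a'\in A$ and $b,b'\in B$. We draw it as a square with bottom $a$, top $a'$, left side $b$ and right side $b'$. A set of tiles is *complete* if, for each of the four corners, every pair in $A\times B$ occurs at that corner in exactly one tile.

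The presentation complex of a complete set of tiles is covered by a product of two trees. This has the following standard consequences.

**Lemma 1.4.** (See [3, 4, 25].) *Let $\Gamma$ be the group presented by a complete set of tiles.*

(a). *The sets $A$ and $B$ freely generate subgroups $F_A$ and $F_B$. One has $F_A\cap F_B=1$ and $\Gamma=F_AF_B=F_BF_A$.*

(b). *For any words $x$ in $A^{\pm1}$ and $w$ in $B^{\pm1}$, there is a unique rectangle with bottom $x$ and left side $w$ filled by tiles and their reflections. Its top $x'$ and its right side $w'$ satisfy $wx'=xw'$. Letters facing each other on opposite sides have the same exponent.*

(c). *Every equality $wx'=xw'$ in which $x,x'\in F_A$ and $w,w'\in F_B$ are reduced words comes from such a rectangle.* ∎

## §2. Delay lines over $\mathbb F_3$

Let $\mathbb F=\mathbb F_3$ and $f=(1-z)/(1+z)\in\mathbb F[[z]]$. For $N\in\mathbb Z$ and polynomials $O,P$ with coefficients in an $\mathbb F$-vector space, consider the identity
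$$f^N(P+O)=P-O. \tag{1}$$
If $N=0$, it means that $O=0$. If $N=3^s$, then $f^N=(1-z^N)/(1+z^N)$, so (1) is equivalent to
$$O=z^NP. \tag{2}$$
In this case the coefficients of $O$ repeat those of $P$ with delay $N$. The next lemma lets us exclude the other values of $N$.

**Lemma 2.1.** *Suppose that (1) holds with $P=1$, $O\in\mathbb F[z]$ and $N\ne0$. Then $N=\pm3^s$ and $O=\pm z^{|N|}$, with the same sign.*

*Proof.* Replacing $(N,O)$ by $(-N,-O)$ if necessary, we assume $N>0$. Both sides of
$$\frac{(1-z)^N}{(1+z)^N}=\frac{1-O}{1+O}$$
are in lowest terms. Hence $1\pm O=\nu(1\pm z)^N$ for a constant $\nu$. Adding these two equalities and setting $z=0$, we find $\nu=1$. Thus $(1+z)^N+(1-z)^N=2$.

Write $N=3^sm$ with $3\nmid m$, and put $\zeta=z^{3^s}$. Then $(1+\zeta)^m+(1-\zeta)^m=2$. Differentiation in $\zeta$ gives $(1+\zeta)^{m-1}=(1-\zeta)^{m-1}$. So $m=1$, and $O=z^N$. ∎

**Definition 2.2.** Let $V=V_1\oplus V_2$ be a finite-dimensional vector space over $\mathbb F$. A subscript $\mu\in\{1,2\}$ on a vector or a series denotes its $V_\mu$-component.

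A *rule set* is a subset $\Theta\subset V\times V$ which contains $(0,0)$ and contains at most one pair $(o,p)$ for each $o\in V$. A *seed* is a nonempty finite sequence $I=(o_j,p_j)_{0\le j<n}$ in $V\times V$ whose last term is not $(0,0)$.

A *run* of $I$ consists of integers $N_1,N_2$ and a finite sequence $(o_j,p_j)_{0\le j<\ell}$ which begins with $I$ and has all its later terms in $\Theta$. We require that the polynomials $O=\sum o_jz^j$ and $P=\sum p_jz^j$ satisfy
$$f^{N_\mu}(P_\mu+O_\mu)=P_\mu-O_\mu,\qquad\mu=1,2. \tag{3}$$
The run is *positive* if $N_1,N_2>0$.

We fix a deterministic Turing machine $\mathcal M$ with undecidable halting problem. We assume that its tape is infinite to the right only, and that the head never leaves the tape.

**Proposition 2.3.** *There exist a space $V=V_1\oplus V_2$, a rule set $\Theta$, and an algorithm assigning a seed $I_\omega$ to each input $\omega$ of $\mathcal M$, such that:*

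(a). *If $I_\omega$ has a run, then $\mathcal M$ halts on $\omega$.*

(b). *If $\mathcal M$ halts on $\omega$, then $I_\omega$ has a positive run.*

*Proof.* Let $C$ consist of the tape letters, the pairs (letter, state), and an extra symbol $\#$. We call an element of $C$ *final* if it carries the halting state. We identify $C$ with a subset of some $\mathbb F^m$ so that the blank is $0$.

The content of a cell after one step is a function $\gamma:C^3\to C$ of the contents of its left neighbour, itself, and its right neighbour. We put $\gamma(\cdot,\#,\cdot)=\#$, and we let $\#$ act on its neighbours as a cell without the head. On $N$ cells enclosed between two symbols $\#$, the map $\gamma$ reproduces the computation of $\mathcal M$ until it halts or needs more than $N$ cells. In the latter case the head disappears, and nothing changes afterwards.

Put $V_1=\mathbb F\oplus\mathbb F^m$ and $V_2=\mathbb F\oplus\mathbb F\oplus\mathbb F^m\oplus\mathbb F^m$. We write the elements of $V$ as
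$$(\kappa_1,\,y\mid\kappa_2,\,\varepsilon,\,y',\,y''),$$
and call $\kappa_1,\kappa_2$ the *clocks* and $\varepsilon$ the *flag*. Let $\Theta$ consist of the following pairs, for all $\kappa_1,\kappa_2\in\{0,1\}$ and $y,y',y''\in C$:
$$
\begin{aligned}
o&=(\kappa_1,y\mid\kappa_2,1,y',y''),&\quad p&=(0,\gamma(y'',y',y)\mid0,\varepsilon,y,y');\\
o&=(\kappa_1,y\mid\kappa_2,0,y',y''),&\quad p&=0.
\end{aligned}
$$
In the first line, $\varepsilon=0$ if $y$ is final and $\varepsilon=1$ otherwise.

Let $y_0=\#$, and let $y_1\dots y_{n-1}$ be the initial configuration of $\mathcal M$ on $\omega$, padded with blanks so that $n\ge3$. Using Kronecker's delta, we define $I_\omega$ by
$$o_j=(0,0\mid\delta_{j,1},0,0,0),\qquad p_j=(\delta_{j,0},y_j\mid\delta_{j,0},\delta_{j,n-1},0,0),\qquad0\le j<n.$$

(a). Consider a run of $I_\omega$. Both clock coordinates of $P$ equal $1$, and no clock of any $o_j$ equals $-1$. By Lemma 2.1, each $N_\mu$ is zero or a power of $3$. The second clock of $o_1$ is $1$. Hence $N_2=1$ and $O_2=zP_2$.

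The flag of $p_{n-1}$ is $1$. The flags of the subsequent $p_j$ remain $1$ until the $y$-coordinate of some $o_j$ is final. This must happen, because $O_2=zP_2$ forces the flag of the last term $p_{\ell-1}$ to vanish. Let $j_0\ge n$ be the first index at which it happens.

In particular $O_1\ne0$. So $N=N_1$ is a power of $3$, and $O_1=z^NP_1$. We have $N\ge n$, because the first clocks of $o_0,\dots,o_{n-1}$ vanish.

Let $y_j$ be the $y$-coordinate of $p_j$, and put $y_j=0$ for $j<0$. By induction, for $n\le j\le j_0$ the coordinates $(y,y',y'')$ of $o_j$ are $(y_{j-N},y_{j-N-1},y_{j-N-2})$. Therefore, in this range,
$$y_j=\gamma(y_{j-N-2},\,y_{j-N-1},\,y_{j-N}). \tag{4}$$

Cut the infinite sequence defined by $y_0,\dots,y_{n-1}$ and (4) into blocks of length $N+1$. The first block is $\#\,y_1\dots y_{n-1}\,0\dots0$. Every block begins with $\#$, and it is obtained from the preceding block by one step of $\gamma$ on $N$ cells. The symbol $y_{j_0-N}$ is final, so $\mathcal M$ halts on $\omega$.

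(b). Choose $N=3^s\ge n$ larger than the number of cells used by the computation. Put $N_1=N$ and $N_2=1$. Continue $I_\omega$ recursively: define $o_j$ by $O_1=z^NP_1$ and $O_2=zP_2$, and define $p_j$ by $(o_j,p_j)\in\Theta$. This is consistent with the values of $o_j$ prescribed for $j<n$.

As above, (4) holds while the flag is $1$. Hence a final symbol eventually appears in some $o_j$. All later $p_j$ vanish, and so do all $o_j$ with $j$ large. Stopping there gives a positive run, by (2). ∎

## §3. Products of two conjugacy classes: proof of Theorem 2

Let $V$ and $\Theta$ be as in Proposition 2.3. We call the elements of $L=\Theta\sqcup\{1,2\}$ *labels*. We put
$$\lambda(\theta)=p+o,\qquad\rho(\theta)=p-o\qquad\text{for }\theta=(o,p)\in\Theta,$$
and $\lambda(\theta)=\rho(\theta)=0$ for $\theta\in\{1,2\}$.

Let $A$ and $B$ be two copies of $L\times V\times V\times V^2$. Their elements are written $a(\theta,r,c,q)$ and $b(\theta,r,c,q)$. We call $c$ the *value* of a letter of $A$, and $r$ the *value* of a letter of $B$.

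Let $a\in A$ have label $\mu$ and value $c$, and let $b\in B$ have label $\theta$ and value $r$. We introduce the tile $b\,a'=a\,b'$ in which $a'$ and $b'$ differ from $a$ and $b$ only in their values $c'$ and $r'$. If $\mu\in\{1,2\}$ and $\theta\in\Theta$, we set
$$r'_\mu=r_\mu+c_\mu,\qquad c'_\mu=r_\mu-c_\mu, \tag{5}$$
and leave the other components of $r$ and $c$ unchanged. In all other cases we set $r'=r$ and $c'=c$.

In (5), the values on any two adjacent sides determine the other two. Hence this set of tiles is complete. Let $\Gamma$ be the group it presents.

**Example.** Take a rectangle of width three, with labels $1$ on the columns and labels in $\Theta$ on the rows, and look at one coordinate of $V_1$. Let the bottom be $(0,0,0)$ and let the left side, read upwards, be $1,0,0,1$. By (5), the next horizontal lines are
$$(1,1,1),\qquad(-1,0,1),\qquad(1,-1,1),\qquad(0,0,0),$$
and the right side is $1,0,0,-1$. The two vertical sides are $P+O$ and $P-O$ for $P=1$ and $O=z^3$, in agreement with (2).

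We define two bijections $\varphi_1,\varphi_2:B\to A$ by
$$
\begin{aligned}
\varphi_1\big(b(\theta,r,c,q)\big)&=a\big(\theta,\;r-\rho(\theta),\;c,\;q\big),\\
\varphi_2\big(b(\theta,r,c,q)\big)&=a\big(\theta,\;r-\lambda(\theta),\;c,\;q+(r-\lambda(\theta),c)\big).
\end{aligned}\tag{6}
$$
They extend to isomorphisms $F_B\to F_A$, and we form the HNN extension
$$H=\langle\,\Gamma,t_1,t_2\mid t_i\,b\,t_i^{-1}=\varphi_i(b),\ \ b\in B,\ i=1,2\,\rangle .$$

**Lemma 3.1.** *Let $g\in\Gamma$. Then $t_1gt_2\in t_1^Ht_2^H$ if and only if there exist $v,w\in F_B$ such that*
$$w\cdot\big(g\,\varphi_2(w)\big)^{-1}=\varphi_1(v)^{-1}\cdot v. \tag{7}$$

*Proof.* Put $X=t_1gt_2$. We first show that $X\in t_1^Ht_2^H$ if and only if
$$X=u\,t_1ht_2h^{-1}u^{-1}\qquad\text{for some }h\in\Gamma,\ u\in F_A. \tag{8}$$
The "if" part is clear. Suppose that $X=s_1s_2$ with $s_i\in t_i^H$.

Consider the Bass–Serre tree of $H$, with base vertex $*$ fixed by $\Gamma$. The elements $s_1,s_2$ have translation length $1$, and $X$ has translation length $2$. If the axes of $s_1$ and $s_2$ were at distance $d>0$, then $s_1s_2$ would have translation length $2+2d$; see [5]. So the axes share a vertex.

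Conjugate so that this vertex is $*$. A conjugate of $t_i$ whose axis contains $*$ is conjugate to $t_i$ by an element of $\Gamma$. Hence $X=uX'u^{-1}$, where $X'=t_1ht_2h^{-1}$, $h\in\Gamma$ and $u\in H$.

The axes of $X$ and $X'$ both contain the edge $[*,t_1*]$. The edges of type $t_1$ on the axis of $X$ form a single $\langle X\rangle$-orbit. After multiplying $u$ on the left by a power of $X$, we may therefore assume that $u$ fixes this edge. Then $u\in\Gamma\cap t_1\Gamma t_1^{-1}=F_A$, which proves (8).

Write $u=\varphi_1(v)^{-1}$ with $v\in F_B$. Then $ut_1=t_1v^{-1}$, and (8) becomes
$$g\,t_2=v^{-1}h\;t_2\;h^{-1}\varphi_1(v).$$
By Britton's lemma, this holds if and only if $w=\varphi_1(v)^{-1}h$ lies in $F_B$ and $v^{-1}h=g\,\varphi_2(w)$. Eliminating $h$ gives (7). ∎

We now let $F_A$ act on $V[[z]]$ on the right by invertible affine maps. A letter with label $\mu\in\{1,2\}$ and value $c$ acts by
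$$R_\mu\mapsto fR_\mu+\frac{c_\mu}{1+z}$$
and does not change the other component of $R$. Letters with labels in $\Theta$ act trivially. Thus, for $x\in F_A$,
$$R\cdot x=f^NR+Q(x),\qquad Q(x)\in V[[z]].$$
Here $N=(N_1,N_2)$, where $N_\mu$ is the exponent sum of the letters with label $\mu$ in $x$, and $f^N$ acts on $V_\mu[[z]]$ as $f^{N_\mu}$. If all letters of $x$ have value $0$, then $Q(x)=0$. All horizontal lines of a tiled rectangle have the same $N$.

**Lemma 3.2.** *Let $b\,x'=x\,b'$ be a rectangle of height one, where $b,b'\in B$ have label $\theta$ and values $r,r'$. If $\theta\in\{1,2\}$, then $x'=x$ and $b'=b$. If $\theta\in\Theta$, then*
$$z\,Q(x')=Q(x)+f^Nr-r'. \tag{9}$$

*Proof.* The first statement is clear. For the second, it suffices to show that
$$(r+zR)\cdot x=r'+z\,(R\cdot x')\qquad\text{for all }R\in V[[z]], \tag{10}$$
and then to set $R=0$.

Identity (10) is preserved when two rectangles are placed side by side. It is also preserved when a rectangle is reflected in a vertical line, which inverts $x$ and $x'$ and exchanges $r$ and $r'$. So we may assume that $x\in A$.

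On a component not affected by (5), identity (10) is trivial. On the component $V_\mu$ in (5), it reads
$$fr_\mu+\frac{c_\mu}{1+z}=r_\mu+c_\mu+\frac{z(r_\mu-c_\mu)}{1+z}.$$
After multiplication by $1+z$, the two sides become $(1-z)r_\mu+c_\mu$ and $(1+2z)r_\mu+c_\mu$. They are equal over $\mathbb F$. ∎

Let $I=(o_j,p_j)_{0\le j<n}$ be a seed, and let $\theta_*=(0,0)\in\Theta$. We set
$$w_I=\prod_{j=0}^{n-1}b(\theta_*,\,p_j+o_j,\,0,0),\qquad v_I=\prod_{j=0}^{n-1}b(\theta_*,\,p_j-o_j,\,0,0),$$
$$g_I=\varphi_1(v_I)\,\varphi_2(w_I)^{-1},\qquad X_I=t_1\,g_I\,t_2 .$$
The last letters of $\varphi_1(v_I)$ and $\varphi_2(w_I)$ are different, by (6) and because $(o_{n-1},p_{n-1})\ne(0,0)$. Hence $g_I$ is a reduced word of length $2n$.

**Proposition 3.3.** (a). *If $X_I\in t_1^Ht_2^H$, then $I$ has a run.*

(b). *If $I$ has a positive run, then $X_I\in t_1^Ht_2^H$.*

*Proof.* (a). Let $v,w$ be reduced words satisfying (7) with $g=g_I$. By Lemma 1.4(c), there is a tiled rectangle with left side $w$, right side $v$, bottom $\varphi_1(v)^{-1}$, and top the reduced form of $(g_I\varphi_2(w))^{-1}$. All four sides have the same length $M=|v|$.

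*Step 1. The sides of the rectangle.* Since $g_I\varphi_2(w)$ has length $M$, exactly $n$ letters of $g_I$ cancel in this product. Hence $w=w_Iw_*$ as a reduced word, and the top is the inverse of the reduced word $\varphi_1(v_I)\varphi_2(w_*)$.

Number the rows upwards and the columns from right to left, starting from $0$. Let row $j$ have the letter $b(\theta,r,c,q)^{\pm1}$ on the left. Then it has $b(\theta,r',c,q)^{\pm1}$ on the right, for some $r'$. So the bottom letter of column $j$ is, up to inversion,
$$a\big(\theta,\;r'-\rho(\theta),\;c,\;q\big).$$
The top letter of this column can differ from it only in the third coordinate.

If $j<n$, then $\theta=\theta_*$, $r=p_j+o_j$ and $c=0$. The top letter is $a(\theta_*,p_j-o_j,0,0)$, so $r'=p_j-o_j$.

If $j\ge n$, then the top letter is
$$a\big(\theta,\;r-\lambda(\theta),\;c,\;q+(r-\lambda(\theta),c)\big).$$
Comparing the fourth coordinates gives $r=\lambda(\theta)$ and $c=0$. Comparing the second ones then gives $r'=\rho(\theta)$.

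In both cases, the two ends of column $j$ have value $0$.

*Step 2. The run.* Let $x_0,\dots,x_M$ be the horizontal lines of the rectangle, with common exponent sums $N=(N_1,N_2)$. Put $Q^{(j)}=Q(x_j)$. By Step 1, $Q^{(0)}=Q^{(M)}=0$.

For $Q,Q'\in V[[z]]$, draw an arrow from $Q$ to $Q'$ marked $(o,p)\in V\times V$ if
$$zQ'=Q+f^N(p+o)-(p-o). \tag{11}$$
Call it a *$\Theta$-arrow* if $(o,p)\in\Theta$. By Step 1 and Lemma 3.2, for $j<n$ there is an arrow from $Q^{(j)}$ to $Q^{(j+1)}$ marked $(o_j,p_j)$. For $j\ge n$, these two series are either equal or joined by a $\Theta$-arrow, whose direction depends on the exponent of the $j$-th letter of $w$.

Setting $z=0$ in (11) shows that the constant term of $Q$ is $-2o=o$. Hence at most one $\Theta$-arrow starts at each $Q$. The one starting at $0$ is a loop.

Let $\mathcal R$ be the set of series from which a directed path of $\Theta$-arrows leads to $0$. By the previous paragraph, if one end of a $\Theta$-arrow lies in $\mathcal R$, then so does the other. Since $Q^{(M)}=0\in\mathcal R$, we get $Q^{(n)}\in\mathcal R$.

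Thus there is a directed path from $0$ to $0$ whose marks $(o_j,p_j)_{0\le j<\ell}$ begin with $I$ and continue in $\Theta$. Multiplying (11) for the $j$-th arrow by $z^j$ and summing, we obtain (3).

(b). Let $(o_j,p_j)_{0\le j<\ell}$ be a positive run with exponents $N_1,N_2$. For $j\ge n$, put $\theta_j=(o_j,p_j)$. We set
$$w=w_I\prod_{j=n}^{\ell-1}b(\theta_j,\lambda(\theta_j),0,0)\cdot u,\qquad v=v_I\prod_{j=n}^{\ell-1}b(\theta_j,\rho(\theta_j),0,0)\cdot u,$$
where $u=b(1,0,0,0)^{-N_1}\,b(2,0,0,0)^{-N_2}$.

By (6), $g_I\varphi_2(w)=\varphi_1(v)$. So (7) is the equality $wx=xv$, where $x=\varphi_1(v)^{-1}$. The word $x$ begins with $a(2,0,0,0)^{N_2}a(1,0,0,0)^{N_1}$. Its other letters have labels in $\Theta$, and all its letters have value $0$.

Tile the rectangle with bottom $x$ whose left side consists of the first $\ell$ letters of $w$. Let $x'$ be its top, and let $r'_0,\dots,r'_{\ell-1}$ be the values on its right side. Summing (9) over the rows and using (3), we get
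$$z^\ell Q(x')=f^N(P+O)-\sum_jr'_jz^j=\sum_{j<\ell}(p_j-o_j-r'_j)z^j .$$
Hence $Q(x')=0$ and $r'_j=p_j-o_j$ for all $j$. So the right side consists of the first $\ell$ letters of $v$.

The word $x'$ can differ from $x$ only in the values of the letters with labels $\mu=1,2$. For a fixed $\mu$ these values $c^{(1)},\dots,c^{(N_\mu)}$ lie in $V_\mu$, and
$$0=Q(x')_\mu=\frac1{1+z}\sum_{i=1}^{N_\mu}f^{N_\mu-i}c^{(i)} .$$
The powers of $f$ are linearly independent over $\mathbb F$, so $x'=x$. Finally, $u$ commutes with $F_A$. Thus $wx=xv$, and Lemma 3.1 applies. ∎

Write $X_\omega$ for the element $X_I$ with $I=I_\omega$. Propositions 2.3 and 3.3 give the following.

**Corollary 3.4.** *The machine $\mathcal M$ halts on $\omega$ if and only if $X_\omega\in t_1^Ht_2^H$.* ∎

*Proof of Theorem 2.* Let $Z_0$ be the presentation complex of $H$, whose 2-cells are the tiles and the squares $t_ib=\varphi_i(b)t_i$. Let $Z$ be obtained from $Z_0$ by adding an edge $s$ and the square $s\,t_1^{-1}=t_2\,s$. Then $\pi_1(Z)$ is an HNN extension of $H$ over an infinite cyclic subgroup. We put $t=t_1$.

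In the link of the vertex of $Z$, let $x^+$ and $x^-$ denote the initial and terminal ends of an edge $x$. The edges of the link are as follows.

- The tiles give the complete bipartite graph between $A^\pm$ and $B^\pm$.
- The squares containing $t_i$ and a letter of $B$ join $t_i^+$ once to each vertex of $A^\pm$, and $t_i^-$ once to each vertex of $B^\pm$.
- The last square joins $s^+$ to $t_2^\pm$, and $s^-$ to $t_1^\pm$.

The first two families form a bipartite graph, and $t_i^+$ is not adjacent to $t_i^-$. So the link has no cycles of length less than $4$. This means that $Z$ is nonpositively curved and that its presentation satisfies C(4)–T(4).

If $X_\omega\in t_1^Ht_2^H$, then $X_\omega$ is the product of a conjugate of $t$ and a conjugate of $t^{-1}$ in $\pi_1(Z)$. Every such product is a commutator. By Corollary 3.4, it remains to show that if $X_\omega$ is a commutator in $\pi_1(Z)$, then $X_\omega\in t_1^Ht_2^H$.

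The new edge and square form an annulus attached to $Z_0$ along its boundary. Let $\sigma$ be its core circle. If $X_\omega$ is a commutator, there is a map from a torus with one hole $\Sigma$ to $Z$ which sends $\partial\Sigma$ to the loop $X_\omega$ in $Z_0$. Choose it transverse to $\sigma$, with the least possible number of circles in the preimage of $\sigma$. Since $\pi_1(\sigma)$ embeds in $\pi_1(Z)$, none of these circles bounds a disk in $\Sigma$.

Cut $\Sigma$ along these circles, and let $\Sigma_0$ be the piece containing $\partial\Sigma$. It is $\Sigma$ itself, an annulus, or a pair of pants. The complex $Z$ cut along $\sigma$ retracts onto $Z_0$. So $\Sigma_0$ maps to $Z_0$, and each of its boundary circles other than $\partial\Sigma$ represents a conjugate of a power of $t_1$ or of $t_2$.

The exponent sums in $t_1$ and in $t_2$ are homomorphisms $H\to\mathbb Z$, and both equal $1$ on $X_\omega$. Hence $\Sigma_0$ is a pair of pants, and the two powers are $t_1$ and $t_2$. Since conjugacy classes commute as sets, $X_\omega\in t_1^Ht_2^H$. ∎

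## §4. The Garside structure: proof of Theorem 1

We keep the notation of §3. Let
$$K_0=\Gamma\times\langle\alpha\rangle\times\langle\beta\rangle\cong\Gamma\times\mathbb Z^2,\qquad K_A=F_A\times\langle\alpha\rangle,\qquad K_B=F_B\times\langle\beta\rangle .$$
Extend $\varphi_1,\varphi_2$ to isomorphisms $K_B\to K_A$ by $\beta\mapsto\alpha$, and put
$$K=\langle\,K_0,t_1,t_2\mid t_iyt_i^{-1}=\varphi_i(y),\ y\in K_B\,\rangle*\langle d_1\rangle*\langle d_2\rangle,\qquad W=K\times\langle\Delta\rangle ,$$
where $d_1,d_2,\Delta$ have infinite order. We set
$$m_0=\alpha\beta,\qquad m_i=t_i\beta d_i=\alpha t_id_i\quad(i=1,2),\qquad\bar u=u^{-1}\Delta\quad(u\in K).$$
Let $\mathcal A\subset W$ consist of the following elements, which we call atoms:
$$a,\ \ a^{-1}\alpha\quad(a\in A),\qquad b,\ \ b^{-1}\beta\quad(b\in B),\qquad t_1,\ t_2,\ d_1,\ d_2,\qquad\bar m_0,\ \bar m_1,\ \bar m_2 .$$
There is a homomorphism $e:W\to\mathbb Z$ with $e(\mathcal A)=\{1\}$, $e(\alpha)=e(\beta)=2$ and $e(\Delta)=5$. The letters $d_i$ are included so that $m_0,m_1,m_2$ all have length $4$.

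Let $W^+$ be the monoid generated by $\mathcal A$. Let $K^+$, $K_A^+$, $K_B^+$ be the monoids generated by the atoms lying in $K$, $K_A$, $K_B$. The exponent sums in $t_i$, $d_i$ and $\Delta$ are homomorphisms $W\to\mathbb Z$. In particular, $W^+\cap K=K^+$. We say that $u\in K^+$ *contains* $t_i$ or $d_i$ if the corresponding exponent sum is positive.

For $u,v\in K^+$, we call $u$ a *prefix* of $v$, and $v$ a *right multiple* of $u$, if $v\in uK^+$. *Suffixes* and *left multiples* are defined symmetrically. We call $u$ a *factor* of $v$ if $v\in K^+uK^+$.

Let $S_A$ consist of $1$, $\alpha$ and the atoms lying in $K_A$. It is the set of divisors of $\alpha$ in $K_A^+$, and it is a lattice of height two. We define $S_B$ in the same way.

**Lemma 4.1.** (a). *$K^+\cap K_0=K_A^+K_B^+=K_B^+K_A^+$.*

(b). *The sets of prefixes, of suffixes and of factors of $m_0$ all equal $U_0=S_AS_B$. This set is a lattice for the prefix order and for the suffix order.*

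*Proof.* (a). A product of atoms which lies in $K_0$ involves only atoms of $K_A$ and $K_B$, by the exponent sums. By Lemma 1.4(b), moving a letter of $B^{\pm1}$ across an atom of $K_A$ replaces them by a letter with the same exponent and an atom. The same holds with $A$ and $B$ exchanged. This proves (a), and also
$$K_BK_A^+=K_A^+K_B,\qquad K_AK_B^+=K_B^+K_A. \tag{12}$$

(b). By Lemma 1.4(a), every element of $K_0$ has a unique decomposition in $K_AK_B$ and a unique one in $K_BK_A$. Define $u_A\in K_A$ and $u_B\in K_B$ by $u\in u_AK_B\cap u_BK_A$. Then $u\mapsto(u_A,u_B)$ is a bijection $K_0\to K_A\times K_B$.

By (12), $u_A^{-1}v_A\in K_A^+$ if and only if $u^{-1}v\in K_A^+K_B$. Likewise, $u_B^{-1}v_B\in K_B^+$ if and only if $u^{-1}v\in K_AK_B^+$. The two conditions together mean that $u^{-1}v\in K_A^+K_B^+$. So the bijection identifies the prefixes of $m_0$ with the lattice $S_A\times S_B$.

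Each element of $S_AS_B$ is a prefix of $m_0$, and $|S_AS_B|=|S_A||S_B|$. Hence the set of prefixes is $U_0$. Since $m_0$ is central in $K_0$, its prefixes, suffixes and factors coincide. The map $u\mapsto u^{-1}m_0$ sends the prefix order to the opposite of the suffix order, so the latter is a lattice order too. ∎

Let $U$ be the set of all factors of $m_0,m_1,m_2$. For $i=1,2$, put
$$T_i=S_A\cup S_At_i,\qquad T_i'=S_B\cup t_iS_B .$$
Note that $S_At_i=t_iS_B$.

**Lemma 4.2.** (a). *$U=U_0\cup T_1\cup T_2\cup T'_1d_1\cup T'_2d_2$.*

(b). *For the prefix order, $U_0,T_1,T_2$ are lower sets and lattices, and any two of them intersect in $S_A$. Each element $ud_i$ with $u\in T'_i$ is maximal in $U$, and its proper prefixes are the prefixes of $u$.*

(c). *For the suffix order, $U_0,T'_1,T'_2$ are lower sets and lattices, and any two of them intersect in $S_B$. Each set $\{1\}\cup T'_id_i$ is a lower set and a lattice, and it meets the other four only in $1$.*

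*Proof.* Consider a factorization of $m_i$, $i=1,2$, into atoms. By the exponent sums, it consists of $t_i$, $d_i$ and two atoms of $K_0$. By the normal form in a free product, $d_i$ comes last. So it has the form $x\,t_i\,y\,d_i$, where $x,y\in K^+\cap K_0$ and $xt_iy=t_i\beta$.

Britton's lemma gives $x\in K_A$ and $y\in K_B$. By Lemma 4.1(a), $x\in K_A^+$ and $y\in K_B^+$. Moreover, $\varphi_i^{-1}(x)\,y=\beta$. Hence the factorizations of $m_i$ into atoms are exactly
$$t_i\,y_1y_2\,d_i,\qquad\varphi_i(y_1)\,t_i\,y_2\,d_i,\qquad\varphi_i(y_1)\varphi_i(y_2)\,t_i\,d_i,$$
where $y_1,y_2$ are atoms with $y_1y_2=\beta$.

It follows that $T_i$ is the set of prefixes of $t_i\beta$, and that it is isomorphic to $S_A\times\{0,1\}$ as an ordered set. Likewise $T'_i$ is the set of suffixes of $t_i\beta$, isomorphic to $S_B\times\{0,1\}$. The remaining statements are read off from this list and from Lemma 4.1. ∎

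In the next two lemmas, common multiples are always taken in $U$.

**Lemma 4.3.** *Let $g,h,u,v\in U$.*

(a). *The elements $u,v$ have a greatest common prefix and a greatest common suffix. Hence, if they have a common right (left) multiple, they have a least one.*

(b). *If $gu,gv\in U$ and $w$ is the least common right multiple of $u,v$, then $gw\in U$.*

(c). *If $ug,vg\in U$ and $w$ is the least common left multiple of $u,v$, then $wg\in U$.*

(d). *If $gu,gv,hu,hv\in U$, then $u,v$ have a common right multiple or $g,h$ have a common left multiple.*

*Proof.* (a). We use Lemma 4.2(b). An element containing $d_i$ is a prefix of no other element of $U$, so for $u\ne v$ we may delete a final $d_i$ from $u$ and $v$. If $u$ and $v$ then lie in one of the lattices $U_0,T_1,T_2$, we take their meet there. Otherwise their common prefixes lie in $S_A$, and the greatest one is $(u\wedge\alpha)\wedge(v\wedge\alpha)$. Suffixes are treated in the same way, using Lemma 4.2(c).

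(b). It suffices to find a common right multiple $m$ of $gu$ and $gv$. Indeed, $w$ is then a prefix of $g^{-1}m$, so $gw$ is a prefix of $m$.

We may assume that neither of $u,v$ is a prefix of the other. By the maximality in Lemma 4.2(b), none of $g,u,v$ contains $d_1$ or $d_2$.

Case 1. $g,u,v\in U_0$. Then $gu,gv\in U_0$.

Case 2. $g$ contains $t_i$. Then $gu,gv\in T_i$.

Case 3. One of $u,v$, say $u$, contains $t_i$. Then $gu\in T_i$ and $g\in S_A$. Also $v\in T_i$, because $u$ and $v$ have a common right multiple. So $gv$ either contains $t_i$ or lies in $U\cap K_A=S_A$. Thus $gu,gv\in T_i$.

In each case $gu$ and $gv$ lie in one lattice, as required.

(c). In the same way, it suffices to find a common left multiple of $ug$ and $vg$. We may assume $g\ne1$, so that $u$ and $v$ contain neither $d_1$ nor $d_2$.

Case 1. $g$ contains $d_i$. Then $ug,vg\in T'_id_i$.

Case 2. $g\in t_iS_B$. Then $ug,vg\in T'_i$.

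Case 3. $g,u,v\in U_0$. Then $ug,vg\in U_0$.

Case 4. $g\in U_0$ and one of $u,v$, say $u$, contains $t_i$. Then $ug\in T'_i$ and $g\in S_B$. Also $v\in T'_i$, because $u$ and $v$ have a common left multiple. So $vg$ either contains $t_i$ or lies in $U\cap K_B=S_B$. Thus $ug,vg\in T'_i$.

(d). If $u,v\in U_0$, then $m_0$ is a common right multiple. So let $u\notin U_0$. If $u$ contains $t_i$, then $g,h\in S_A$, and $\alpha$ is a common left multiple of $g,h$. Otherwise $u\in S_Bd_i$ for some $i$. Then $g,h\in T'_i$, and $t_i\beta$ is a common left multiple. ∎

**Lemma 4.4.** (Compare with [13].) *The set $\mathcal S=\{u\in W^+\mid u^{-1}\Delta\in W^+\}$ equals $U\sqcup\bar U$, and it is a lattice for the order $u\preccurlyeq v\Leftrightarrow u^{-1}v\in W^+$.*

*Proof.* The exponent sum in $\Delta$ of an element of $\mathcal S$ is $0$ or $1$. The involution $u\mapsto u^{-1}\Delta$ of $\mathcal S$ exchanges the two cases. An element $u\in K^+$ lies in $\mathcal S$ if and only if $u^{-1}\Delta=g\,\bar m_j\,h$ for some $j$ and some $g,h\in K^+$. This equality means that $m_j=hug$. Hence $\mathcal S=U\sqcup\bar U$.

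Let $u,v\in U$. We never have $\bar u\preccurlyeq v$, and
$$
\begin{aligned}
u\preccurlyeq v&\iff u\text{ is a prefix of }v,\\
u\preccurlyeq\bar v&\iff vu\in U,\\
\bar u\preccurlyeq\bar v&\iff v\text{ is a suffix of }u .
\end{aligned}
$$
The set $\mathcal S$ is finite and has a least element, so it suffices to show that any two elements have a join.

Case 1. The elements are $\bar u$ and $\bar v$. The join is $\bar w$, where $w$ is the greatest common suffix of $u$ and $v$.

Case 2. The elements are $u$ and $\bar v$. Their upper bounds are the elements $\bar g$ such that $g$ is a suffix of $v$ and $gu\in U$. The set of such $g$ contains $1$. By Lemma 4.3(a,c), it is closed under least common left multiples. Its greatest element gives the join.

Case 3. The elements are $u$ and $v$, and they have a common right multiple. Let $w$ be the least one. By Lemma 4.3(b), every upper bound of the form $\bar g$ satisfies $w\preccurlyeq\bar g$. So $w$ is the join.

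Case 4. The elements are $u$ and $v$, and they have no common right multiple. Their upper bounds are the elements $\bar g$ with $gu,gv\in U$. By Lemma 4.3(d), any two such $g$ have a common left multiple. By Lemma 4.3(a,c), the set of such $g$ is closed under least common left multiples. Its greatest element gives the join. ∎

*Proof of Theorem 1.* We have $\mathcal A\subset\mathcal S$. So Lemmas 1.2 and 4.4 provide a Garside structure of finite type $(G,\mathcal P,\Delta)$ with atoms $\mathcal A$, together with a homomorphism $G\to W$ which is the identity on $\mathcal S$. Composing it with $e$ shows that the structure is homogeneous, with $e(\Delta)=5$.

A factor of a simple element is simple. So, to see that the structure is square free, it suffices to check that $x^2\notin\mathcal S$ for every atom $x$. For $x=t_i$, $d_i$ or $\bar m_j$ this follows from the exponent sums. If $x\in K_A$, then $x^2\ne\alpha$, so $x^2\notin S_A=U\cap K_A$. The case $x\in K_B$ is the same.

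The two sides of each defining relation of $H$ are factorizations of one element of $U$. Hence there is a homomorphism $\iota:H\to G$ sending $a,b,t_1,t_2$ to the atoms with the same names. Killing $\alpha,\beta,d_1,d_2,\Delta$ defines a homomorphism $W\to H$. Its composition with $G\to W$ is a homomorphism $\pi:G\to H$, and $\pi\iota=\mathrm{id}$.

(a). Applying $\iota$ and $\pi$, we see that $\iota(X_\omega)\in t_1^Gt_2^G$ if and only if $X_\omega\in t_1^Ht_2^H$. By Corollary 3.4, this is undecidable.

(b). Let $Y_\omega=\iota(X_\omega)\,d_1^{\,k-2}$. The word $g_I$ has exponent sum zero, so $e(Y_\omega)=k$. If $X_\omega\in t_1^Ht_2^H$, then $Y_\omega$ is quasipositive.

Conversely, suppose that $Y_\omega$ is a product of $k$ conjugates of atoms. Its exponent sum in $\Delta$ is zero, so none of these atoms is $\bar m_j$. The exponent sums in $t_1$, $t_2$ and $d_1$ now show that the atoms are $t_1$, $t_2$ and $k-2$ copies of $d_1$. Applying $\pi$ gives $X_\omega\in t_1^Ht_2^H$.

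Thus $Y_\omega$ is quasipositive if and only if $\mathcal M$ halts on $\omega$. ∎

*Proof of Corollary 3.* An element of negative algebraic length is never quasipositive. For $k=0$ we have to decide whether the element is trivial, and for $k=1$ whether it is conjugate to an atom. Both are decidable in Garside groups of finite type [8]. For $k\ge2$, apply Theorem 1(b). ∎
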